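\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{known}{Theorem}

\begin{document}

\title{Multiplicity estimates with logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a commutative algebraic group of dimension $d$, the multiplicity estimates of Philippon and of Nakamaye--Ratazzi need vanishing to order about $dT$ to produce an obstruction subgroup of multiplicity $T$. We show that order $O(\log d)\,T$ is enough. When the conclusion is stated with mixed degrees, the logarithm is optimal, and on surfaces the exact constant is $3/2$.
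\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\G/\mathbb C$ be a connected commutative algebraic group of dimension $d\geq1$. Let $X$ be a smooth projective equivariant compactification of $\G$, for instance Serre's, and $\LL$ an ample line bundle on $X$. For $\Sigma\subset\G$ we write $\Sigma(k)$ for the set of sums of $k$ elements of $\Sigma$, with $\Sigma(0)=\{0\}$. We write $\Sigma/H$ for the image of $\Sigma$ in $\G/H$. The letters $\Sigma$ and $\Gamma$ always denote finite subsets of $\G$ containing $0$, and $D,T$ are positive integers.

A multiplicity estimate says that a section of $\LL^{\otimes D}$ can vanish to high order on a sumset only because of an algebraic subgroup. Call a connected algebraic subgroup $H$ of codimension $c\geq1$ an \emph{obstruction} for $(\Sigma,T,D)$ if
\begin{equation}\label{obs}
T^{c}\,|\Sigma/H|\,\deg_{\MM}(\overline H)\ \leq\ D^{c}\,(\LL^{c}\cdot\MM^{d-c})\qquad\text{for every nef line bundle $\MM$ on $X$.}
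\end{equation}
The usual statements give the case $\MM=\LL$, where the right side is $D^c\deg_\LL X$. The proofs in \cite{Na,NR} construct an effective cycle, and so give \eqref{obs} for all $\MM$.

Philippon's theorem \cite{P1}, in Nakamaye's version \cite{Na}, provides an obstruction whenever a non-zero section vanishes to order $dT+1$ on $\Sigma(d)$. Nakamaye and Ratazzi lowered this order by means of the Seshadri constant $\varepsilon=\varepsilon(\Gamma(S),\LL)$. Recall from \cite[5.1.9]{La} that
\begin{equation}\label{sesh}
\deg_\LL Z\geq\varepsilon^{\dim Z}\sum_{x\in\Gamma(S)}\mult_xZ
\end{equation}
for every subvariety $Z$ of $X$. A subvariety of positive dimension giving equality is called \emph{Seshadri exceptional}, and one always exists. Let $u\in(0,1)$ be the root of $u^{d-1}(1+u)=1$, and let $\tau$ be the order of the torsion subgroup of the group generated by $\Gamma$.

\begin{known}[{\cite[Th\'eor\`eme 1]{NR}}]
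Let $S\geq a_1\geq\dots\geq a_{d-1}\geq1$ be integers and suppose $T>D(\deg_\LL X/|\Gamma(S)|)^{1/d}$. Let $V$ be Seshadri exceptional for $\Gamma(S)$, of codimension $k\geq1$, in a Serre compactification $X$. Assume that a non-zero section of $\LL^{\otimes D}$ vanishes to order at least $(u+k)T$ on $\Gamma(S+a_1+\dots+a_k)$. Then:
\begin{enumerate}
\item there is an obstruction $H$ for $(\Gamma(a_k),T,D)$;
\item if $|\Gamma(a_k)|>\tau\,(\deg_\LL X)\,|\Gamma(S)|^{k/d}$, one can take $H\neq0$.
\end{enumerate}
\end{known}

Later work has treated interpolation \cite{FN1}, intermediate base loci \cite{FN2} and non-commutative groups \cite{Hu}. To our knowledge, the order of vanishing required in estimates of this generality has remained linear in the dimension.

\subsection{Statement of the results}

Put $\eta_k=1+\frac12+\dots+\frac1k$.

\begin{theo}\label{t1}
Both assertions of the theorem above hold, on every smooth projective equivariant compactification, when the order $(u+k)T$ is replaced by $(1+20\eta_k)T$.
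\end{theo}

The variety $V$ is rarely known, so in practice one must allow $k=d-1$. The next statement does not refer to $V$ and puts no condition on $T$. Set
\[
\kappa_1=1,\qquad\kappa_2=\frac32,\qquad\kappa_d=\min\Big\{1+\frac{d-1}{\sqrt2},\ 10\eta_d\Big\}\quad(d\geq3).
\]

\begin{theo}\label{t2}
If a non-zero section of $\LL^{\otimes D}$ vanishes to order at least $\kappa_dT$ on $\Sigma(d)$, there is an obstruction for $(\Sigma,T,D)$. For every $d$, this becomes false if $\kappa_d$ is replaced by a number less than $\eta_d$.
\end{theo}

The method also applies to derivations along a subspace $\EV\subset T_0(\G)$. Let $c_H(\EV)$ be the codimension of $\EV\cap T_0(H)$ in $\EV$.

\begin{theo}\label{t3}
If a non-zero section of $\LL^{\otimes D}$ vanishes to order at least $T$ along $\EV$ on $\Sigma(d)$, there is a connected algebraic subgroup $H\neq\G$ such that
\[
T^{c_H(\EV)}\,|\Sigma/H|\,\deg_\LL(\overline H)\leq(10\eta_dD)^{\codim H}\deg_\LL X .
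\]
If $\G$ is an abelian variety, $10\eta_d$ can be replaced by $10$.
\end{theo}

We add some comments.

\begin{enumerate}
\item One has $\kappa_d<u+d-1$ for every $d\geq2$. On surfaces the golden ratio of \cite{NR} is replaced by the optimal value $3/2$.
\item The factor in Theorem \ref{t1} cannot be less than $\eta_{k+1}$ (\S\ref{opt}), so it too has the optimal order of growth. It is smaller than $u+k$ only for large $k$, for instance for $k\geq110$.
\item The proofs give more than \eqref{obs}. They produce a nef divisor on a compactification of $\G/H$ which is dominated by $\LL^{\otimes D}$ and has top self-intersection at least $T^c|\Sigma/H|$. So the obstruction is a dimension count on the quotient.
\end{enumerate}

The results have limits. For $d\geq3$ we locate the best constant only between $\eta_d$ and $10\eta_d$. The lower bound uses $\MM\neq\LL$. For $\MM=\LL$ alone, Theorem \ref{t3} gives an absolute constant on abelian varieties, and we do not know whether one exists for all groups. Finally, \cite{NR} describe $H$ as the connected stabilizer of a variety containing a translate of $V$, and we do not retain this description.

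\medskip

We first modify the definition of an exceptional variety by giving each dimension its own threshold (\S\ref{der}). Limits and sums of such a variety $B$ then produce a subgroup of some dimension $h\geq 1$ (\S\ref{sub}). Passing to the quotient costs at most $10hT/d$ in the order of vanishing, and iterating gives the harmonic sum (\S\ref{main}).

Several ingredients have precedents. Proposition \ref{exc} extends the key proposition of \cite{NR}, also used in \cite{FN1}. Bounding a degree by a product of thresholds is the mechanism of the Minkowski theorem of Ambro and Ito \cite{AI}. Samuel multiplicities were brought into the subject by Philippon \cite{P2}; compare the refinements of the product theorem there and in \cite{Re}. Lemma \ref{kneser} is proved by Debarre's tangent space argument \cite{De}. The use of subadjunction and of varieties of general type in Lemma \ref{heavy} is inspired by Jiang \cite{J2}.

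\section{Derivations and B\'ezout's theorem}\label{der}

Subvarieties are closed and irreducible, and $t_g$ is translation by $g$. A \emph{pair} $(X,\Delta)$ on $\G$ consists of a smooth projective equivariant compactification $X$ and an effective nef $\Q$-divisor $\Delta$ on $X$. Once a pair is fixed, we write $\deg Z=\Delta^{\dim Z}\cdot\overline Z$. Translates of $\Delta$ are numerically equivalent to $\Delta$.

\subsection{The index}

Choose a basis $\partial_1,\dots,\partial_d$ of invariant vector fields and positive rational weights $w_1,\dots,w_d$. Put $|\beta|=\sum w_j\beta_j$ and
\[
\ind_xf=\min\{|\beta|:\ \partial^\beta f(x)\neq0\},\qquad\varpi(\G)=(w_1\cdots w_d)^{-1}.
\]
The index is the weighted order of $f$ in exponential coordinates at $x\in\G$. It is a valuation, so it extends to effective $\Q$-divisors. It is upper semicontinuous in $x$, also in families of divisors. For $E\subset\G$ we put $\ind_E=\min_{x\in E}\ind_x$.

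The index and $\varpi$ depend only on the filtration of $T_0(\G)$ by the spaces $\langle\partial_j:w_j\leq\lambda\rangle$. A quotient $\G/H$ always carries the image filtration. Only Theorem \ref{t3} needs weights other than $1$.

Choose $N$ so divisible that the ideal $\mathfrak q=\{\ind_x\geq N\}$ satisfies $\mathfrak q^s=\{\ind_x\geq sN\}$ for all $s\geq1$. For a subvariety $Z\ni x$ let
\[
e_x(Z)=N^{-\dim Z}e(\mathfrak q,\oo_{Z,x}),
\]
where $e$ is the Samuel multiplicity. Put $e_x(Z)=0$ if $x\notin Z$, extend linearly to cycles, and set $e_\Sigma=\sum_{x\in\Sigma}e_x$. Then $e_x(\{x\})=1$, and counting monomials gives $e_x(\G)=\varpi(\G)$. If all weights are $1$, both $\ind_x$ and $e_x$ are the usual multiplicity.

\subsection{Cutting by a derivative}

\begin{lemm}\label{cut}
Let $Z\subset\G$ be a subvariety of dimension $i\geq1$ and let $\Delta'\equiv\Delta$ be effective. There is an effective $\Q$-cycle $Z'$ of dimension $i-1$ on $X$ such that $\deg Z'=\deg Z$ and
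\[
e_x(Z')\geq(\ind_x\Delta'-\ind_Z\Delta')\,e_x(Z)\qquad(x\in\G).
\]
\end{lemm}

\begin{proof}
Let $m\Delta'$ be integral, with local equations $f_\nu$. Choose $\beta$ with $|\beta|=m\ind_Z\Delta'$ and $\partial^\beta f_\nu|_Z\neq0$. The fields $\partial_j$ extend to $X$, and all derivatives of $f_\nu$ of smaller weight vanish on $\overline Z$. By Leibniz's rule the functions $\partial^\beta f_\nu|_{\overline Z}$ glue to a non-zero section of $\oo(m\Delta')|_{\overline Z}$. Let $mZ'$ be its cycle of zeros. Then $\deg Z'=\deg Z$.

If $A$ is a local domain, $\mathfrak q$ is primary to its maximal ideal and $0\neq f\in\mathfrak q^s$, then $e(\mathfrak q,A/f)\geq s\,e(\mathfrak q,A)$ \cite[Theorem 14.9]{Ma}. Apply this in $\oo_{Z,x}$ to a suitable power of $\partial^\beta f_\nu$. With the associativity formula \cite[Theorem 14.7]{Ma} it gives $e_x(mZ')\geq\ind_x(\partial^\beta f_\nu)\,e_x(Z)$. Finally $\ind_x(\partial^\beta f_\nu)\geq m\ind_x\Delta'-|\beta|$.
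\end{proof}

\begin{prop}\label{exc}
Let $s_1,\dots,s_i>0$. Let $B\subset\G$ be a subvariety of dimension $i\geq1$ which meets $\Sigma$ and satisfies $\deg B\leq s_1\cdots s_i\,e_\Sigma(B)$. Assume that $\deg Z\geq s_1\cdots s_{i-1}\,e_\Sigma(Z)$ for all subvarieties $Z\subset X$ of dimension $i-1$. Then, for every effective $\Delta'\equiv\Delta$,
\[
\ind_{x+B}\Delta'\geq\ind_{x+\Sigma}\Delta'-s_i\qquad(x\in\G).
\]
\end{prop}

\begin{proof}
Translating $\Delta'$, we may take $x=0$. The cycle $B'$ given by Lemma \ref{cut} satisfies
\[
s_1\cdots s_{i-1}(\ind_\Sigma\Delta'-\ind_B\Delta')\,e_\Sigma(B)\leq\deg B'=\deg B\leq s_1\cdots s_i\,e_\Sigma(B).\qedhere
\]
\end{proof}

\section{From subvarieties to subgroups}\label{sub}

\subsection{Limits of translates}

Let $(C,o)$ be a smooth pointed curve, $\gamma:C\setminus\{o\}\to\G$ a morphism, and $Y\subset\G$ a subvariety. The cycles $\overline Y+\gamma(s)$ have a limit in $X$ as $s\to o$. Each component of it that meets $\G$ defines a subvariety of $\G$ of dimension $\dim Y$. A subvariety obtained from $Y$ by finitely many such steps is called a \emph{limit} of $Y$.

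Moving a divisor by the same translations and using semicontinuity gives the following.
\begin{itemize}
\item[(L)] If $Y'$ is a limit of $Y$ and $\Delta'$ is an effective $\Q$-divisor on $X$, there is an effective $\Delta''\equiv\Delta'$ with $\ind_{x+Y'}\Delta''\geq\ind_{x+Y}\Delta'$ for all $x\in\G$.
\end{itemize}

\begin{lemm}\label{limit}
Every subvariety of $\G$ has a limit $Y$ such that $Y/\Stab(Y)^0$ is complete.
\end{lemm}

\begin{proof}
Fix a projective embedding of $X$. Among the limits of least degree, choose $Y$ whose stabilizer $K$ has the largest dimension. Suppose that $Y/K$ is not complete. Then there is a morphism $y:C\setminus\{o\}\to Y$ whose image in $\G/K$ has no limit at $o$.

The limit cycle $Z$ of $\overline Y-y(s)$ contains $0$, so it has a component meeting $\G$. By minimality of the degree, $Z$ equals that component. In the Chow variety, $Z$ lies in the closure of the orbit $\G/K$ of $\overline Y$, but not in this orbit. So its orbit has smaller dimension, and its stabilizer has larger dimension than $K$. This is a contradiction. Hence $Y/K$ is complete, and so is its finite cover $Y/K^0$.
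\end{proof}

\subsection{Sums}

In this subsection $Y$ is a subvariety of dimension $i\geq1$ with $Y/\Stab(Y)^0$ complete. The sums $Y(n)$ are then closed. Put $K_n=\Stab(Y(n))^0$. Recall that a complete subvariety through $0$ generates an abelian subvariety.

\begin{lemm}\label{kneser}
For $n\geq1$ one has $\dim Y(n)=\dim K_n+n\dim(Y/K_n)$.
\end{lemm}

\begin{proof}
Dividing by $K_n$ and translating, we may assume that $K_n=0$ and that $\G$ is an abelian variety. We must show that the sum map $Y^n\to Y(n)$ is generically finite. Suppose it is not.

Over a general smooth point $z$ of $Y(n)$, the fibre contains a curve in $(Y_{\rm reg})^n$. One of its projections is a curve $C_z\subset Y$. The tangent lines of $C_z$, translated to $0$, lie in $T_zY(n)$. By generic smoothness of the sum maps of $C_z$, these lines span the tangent space of the abelian subvariety $A_z\neq0$ generated by $C_z-C_z$.

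There are only countably many abelian subvarieties. So a single $A\neq0$ satisfies $T_0(A)\subset T_zY(n)$ for a dense set of $z$. Then $A$ stabilizes $Y(n)$, contrary to $K_n=0$.
\end{proof}

Consider the function
\[
\psi(r)=\sum_{n\geq1}\frac{\min\{d,(n+1)r\}}{n(n+1)} .
\]
It restricts to an increasing bijection $[0,d/2]\to[0,d]$. Define
\[
r_i=\max\{1,\psi^{-1}(i)\}\quad(1\leq i<d),\qquad r_d=d,\qquad P_d=r_1\cdots r_d .
\]

\begin{lemm}\label{rate}
There is $n\geq1$ with $\dim K_n\geq nr_i$.
\end{lemm}

\begin{proof}
The case $i=d$ is clear. Put $\delta_n=\dim Y(n)$, $k_n=\dim K_n$ and $r=\max_nk_n/n$.

Let $n$ be the first index with $\delta_{n+1}=\delta_n$. Then $Y-Y$ stabilizes $Y(n)$, so $Y(n)$ is a coset. Hence $k_n=\delta_n\geq n$, and $r\geq1$.

Now let $n\geq1$ be arbitrary and put $b=\dim(Y/K_{n+1})$. Clearly $\delta_n\leq k_{n+1}+nb$, while $\delta_{n+1}=k_{n+1}+(n+1)b$ by Lemma \ref{kneser}. Therefore
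\[
\frac{\delta_n}n-\frac{\delta_{n+1}}{n+1}\leq\frac{k_{n+1}}{n(n+1)} .
\]
Summing over $n$ gives $i\leq\psi(r)$, so $r\geq\psi^{-1}(i)$.
\end{proof}

\begin{lemm}\label{num}
One has $P_1=1$, $P_d\geq(d/10)^d$ for all $d$, and $P_d\geq2^{d/2}$ for $d\geq2$.
\end{lemm}

\begin{proof}
Since $\psi^{-1}$ is increasing,
\[
\log P_d\geq\int_0^d\log\psi^{-1}(x)\,dx=\sum_{n\geq1}\frac1n\int_0^{d/(n+1)}\log r\,dr=d\Big(\log d-1-\sum_{n\geq1}\frac{\log(n+1)}{n(n+1)}\Big).
\]
The last series equals $\sum_n\frac1n\log(1+\frac1n)$. This is at most $\log2+\frac12\log\frac32+\sum_{n\geq3}n^{-2}<1.3<\log10-1$.

Next, $\psi(r)\leq r+d/2$, so $P_d\geq Q_d:=d\prod_{i<d}\max\{1,i-d/2\}$. We have $Q_2=2$, $Q_3=3$ and $Q_{d+2}/Q_d=(d+2)/2\geq2$ for $d\geq2$. This gives the last bound.
\end{proof}

\subsection{Quotients}

Let $H$ be a connected algebraic subgroup of codimension $c\geq1$, and $\pi:\G\to\G/H$ the projection. A pair $(X',\Delta')$ on $\G/H$ is \emph{dominated} by $(X,\Delta)$ if
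\[
\deg(\pi\gamma)^*\Delta'\leq\deg\gamma^*\Delta
\]
for every morphism $\gamma$ from a smooth curve to $\G$. The degrees are taken on the smooth completion of the curve. Domination is transitive and depends only on numerical classes.

\begin{lemm}\label{quot}
There is a pair $(X',\Delta')$ on $\G/H$, dominated by $(X,\Delta)$, such that $\ind_{\pi(x)}\Delta'\geq\ind_{x+H}\Delta$ for all $x\in\G$.
\end{lemm}

\begin{proof}
We begin with two observations.

(a) Every effective $\Q$-divisor $E$ on $\G/H$ extends to a pair $(X',\Delta')$ in which $\Delta'$ contains no orbit. Indeed, take $E$ integral and close it up in some smooth equivariant compactification. Blow up the invariant ideal generated by all translates of $\oo(-\overline E)$, resolve equivariantly, and subtract from the pull-back of $\overline E$ the divisor of this ideal. The translates of the resulting divisor $\Delta'$ have no common point, so $\Delta'$ is nef. A general translate avoids any given finite set. Hence $\deg(\pi\gamma)^*\Delta'$ is the degree of the pull-back of a general translate of $E$ to the open curve. It is therefore enough to construct $E$.

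(b) Take a basis of $T_0(\G)$ adapted both to the filtration and to $T_0(H)$. Suppose $f$ has index at least $m$ along $x+H$, and expand it at a point of this coset. Every monomial then has weight at least $m$ in the coordinates coming from $\G/H$ alone. So the restriction of $f$ to a transversal germ, identified with a germ of $\G/H$, has index at least $m$.

Using a composition series, we may assume that $H$ is $\G_a$, $\G_m$ or a simple abelian variety. In the first two cases, replace $\Delta$ by the limit of $t_h^*\Delta$ as $h\to\infty$ in $H\subset\mathbf P^1$. This limit is $H$-invariant, and the indices along cosets of $H$ do not decrease. If $H$ is abelian and $\Delta|_H\equiv0$, each coset is contained in $\Delta$ or disjoint from it, so $\Delta$ is already invariant. In all these cases $\Delta|_\G=\pi^*E$, and $E$ is as required by (a) and (b).

It remains to treat a simple abelian variety $H$ on which $\Delta$ is ample. Let $M=\oo(m\Delta)$, with $m\Delta$ integral. The homomorphism $\G\to{\rm Pic}^0(H)$ given by $g\mapsto(t_g^*M\otimes M^{-1})|_H$ restricts to an isogeny on $H$. Let $G'$ be the identity component of its kernel. Then $\pi':G'\to\G/H$ is an isogeny, of degree $n$ say. By the seesaw principle, the pull-back of $M$ to $H\times\overline{G'}$ under addition is $M|_H\boxtimes M|_{\overline{G'}}$.

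Translate $\Delta$ by an element of $H$ so that it does not contain $G'$, and put $E=\frac1n\pi'_*(\Delta|_{G'})$. The index inequality follows from (b), applied at the $n$ points above $\pi(x)$. After a finite cover of the curve, any $\gamma$ is a sum $\gamma_1+\gamma_2$ of maps to $H$ and to $G'$. Since $\pi'^*E$ is an average of translates of $\Delta|_{G'}$, observation (a) gives
\[
\deg(\pi\gamma)^*\Delta'\leq\deg\gamma_2^*\Delta\leq\deg\gamma_1^*\Delta+\deg\gamma_2^*\Delta=\deg\gamma^*\Delta.\qedhere
\]
\end{proof}

\begin{lemm}\label{comp}
If $(X',\Delta')$ is dominated by $(X,\Delta)$, then $(\Delta'^{\,c})\deg_\MM\overline H\leq\Delta^c\cdot\MM^{d-c}$ for every nef $\MM$. If $\G$ is an abelian variety, then also $\binom dc(\Delta'^{\,c})\deg_\Delta H\leq\Delta^d$.
\end{lemm}

\begin{proof}
Work on the closure in $X\times X'$ of the graph of $\pi$. By Bertini's theorem, a product of $d-1$ nef classes is a limit of positive multiples of irreducible curves meeting $\G$. So $\Delta-\Delta'$ is non-negative on such a product. Replacing one factor at a time gives $\Delta'^{\,c}\cdot\MM^{d-c}\leq\Delta^c\cdot\MM^{d-c}$. The general fibre over $X'$ is a translate of $\overline H$, and the first assertion follows.

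On an abelian variety $N=\Delta-\pi^*\Delta'$ is nef and $N|_H\equiv\Delta|_H$. The second assertion then follows from $\Delta^d\geq\binom dc(\pi^*\Delta')^c\cdot N^{d-c}$.
\end{proof}

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{main}

Here is the central statement of the paper.

\begin{prop}\label{key}
Let $\alpha_1\geq\dots\geq\alpha_d>0$. Let $(X,\Delta)$ be a pair on $\G$, and $W\subset\G$ a subvariety of codimension at most $k$ such that
\[
\ind_{W+\Sigma(k)}\Delta\geq\alpha_1+\dots+\alpha_d .
\]
Then there are a connected subgroup $H$ of codimension $c\geq1$ and a pair $(X',\Delta')$ on $\G/H$, dominated by $(X,\Delta)$, such that
\[
\Delta'^{\,c}\geq P_c\,\alpha_c^c\,\varpi(\G/H)\,|\Sigma/H| .
\]
\end{prop}

\begin{proof}
We argue by induction on $d$. If $H=0$ and $\Delta'=\Delta$ do not work, there is $0<\alpha<\alpha_d$ with $\Delta^d\leq P_d\,\alpha^d\,e_\Sigma(\G)$. Put $s_j=r_j\alpha$.

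Choose a subvariety $B\subset\G$ of least dimension $i\geq1$ which meets $\Sigma$ and satisfies $\deg B\leq s_1\cdots s_i\,e_\Sigma(B)$. It exists because $\G$ has these properties. The remaining hypothesis of Proposition \ref{exc} is trivial if $i=1$, and otherwise follows from the minimality of $i$ and the nefness of $\Delta$.

Let $Y$ be a limit of $B$ as in Lemma \ref{limit}. By Proposition \ref{exc} and (L), for each effective $\Delta'\equiv\Delta$ there is an effective $\Delta''\equiv\Delta$ with
\begin{equation}\label{step}
\ind_{x+Y}\Delta''\geq\ind_{x+\Sigma}\Delta'-r_i\alpha\qquad(x\in\G).
\end{equation}
By Lemma \ref{rate} there is $n\geq1$ such that $K=\Stab(Y(n))^0$ has dimension $h\geq nr_i$.

Let $W_j$ be the closure of $W+Y(j)$ in $\G$. Let $m\geq0$ be the least integer such that $m=n$ or $\dim W_{m+1}=\dim W_m$. Then $\dim W_m\geq\dim W+m$, so $m\leq k$ and $\codim W_m\leq k-m$. If $m<n$, then $W_{m+1}=W_m+y$ for every $y\in Y$. So in all cases $W_m$ is a translate of $W_n$, and is stable under $K$.

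Apply \eqref{step} $m$ times, each time exchanging one summand $\Sigma$ for $Y$. We obtain an effective $\Delta_m\equiv\Delta$. Since $mr_i\alpha\leq h\alpha<h\alpha_d$, it satisfies
\[
\ind_{W_m+\Sigma(k-m)}\Delta_m\geq\alpha_1+\dots+\alpha_d-mr_i\alpha>\alpha_1+\dots+\alpha_{d-h}\geq0 .
\]
In particular $W_m\neq\G$, so $0\neq K\neq\G$. For $d=1$ this is impossible, which starts the induction.

Lemma \ref{quot} now gives a dominated pair on $\G/K$ whose index along the image of $W_m+\Sigma(k-m)$ is at least $\alpha_1+\dots+\alpha_{d-h}$. The induction hypothesis, applied to this pair and to $W_m/K$, completes the proof.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{t2} for $d\neq2$]
Let $\sigma$ be the section. Take all weights equal to $1$, $\Delta=\frac1T\,{\rm div}(\sigma)$, $W=\{0\}$ and $k=d$. Use either $\alpha_j=10/j$ or the sequence $1,2^{-1/2},\dots,2^{-1/2}$. In both cases $P_c\alpha_c^c\geq1$ by Lemma \ref{num}. Proposition \ref{key} gives $\Delta'^{\,c}\geq|\Sigma/H|$, and Lemma \ref{comp} gives \eqref{obs}.
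\end{proof}

The case $d=2$ and the second assertion are proved in \S\ref{last}.

\begin{proof}[Proof of Theorem \ref{t3}]
Give weight $1/T$ to a basis of $\EV$ and weight $1$ to a basis of a complement. Then the section $\sigma$ has index at least $1$ on $\Sigma(d)$, and $\varpi(\G/H)=T^{c_H(\EV)}$. Apply Proposition \ref{key} with $\Delta=10\eta_d\,{\rm div}(\sigma)$ and $\alpha_j=10/j$, then Lemma \ref{comp} with $\MM=\LL$.

On an abelian variety take instead $\Delta=10\,{\rm div}(\sigma)$ and $\alpha_j=10/d$. Then $P_c\alpha_c^c\geq(c/d)^c\geq\binom dc^{-1}$, and the second part of Lemma \ref{comp} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We now replace $\log d$ by $\log k$. From here on all weights are $1$. Put $\theta_j=20\eta_j$ and $\theta_0=0$. Given a pair $(X,\Delta)$, call a subvariety $Z\subset\G$ of codimension $j\geq1$ \emph{heavy} if $\mult_{Z+\Sigma(j)}\Delta\geq\theta_j$.

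\subsection{Degrees of heavy varieties}

We use two known facts about a subvariety $W$ of dimension $n\geq1$ of an abelian variety $A$. Write $\vol(W)$ for the canonical volume of a desingularization.
\begin{itemize}
\item[(A)] \emph{If $\Theta$ is an effective $\Q$-divisor on $A$ and $W$ is a log canonical centre of $(A,\Theta)$, then $\vol(W)\leq\Theta^n\cdot W$.} Here the pair need only be log canonical at the generic point of $W$. Indeed, by \cite[Theorem 1.2]{FH}, the pull-back of $\Theta$ to the normalization of $W$ is the sum of the canonical divisor, an effective divisor, and the direct image of a nef divisor on a birational model. The last term becomes $\Q$-effective after adding an arbitrarily small ample divisor.
\item[(B)] \emph{If $F=\Stab(W)$ is finite, then $\vol(W)\geq n!\,|F|$.} Indeed, $W/F$ is of general type \cite[Theorem 10.9]{Ue}. An $n$-fold of general type and maximal Albanese dimension has volume at least $2\,n!$ \cite[Theorem 1.4]{J1}. Finally $W\to W/F$ is \'etale of degree $|F|$.
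\end{itemize}

\begin{lemm}\label{heavy}
Let $W$ be a heavy subvariety of least possible codimension $k$, and put $F=\Stab(W)$.
\begin{enumerate}
\item One has $|\Sigma/F|\deg W\leq\Delta^d$.
\item If $W$ is complete of dimension $n\geq1$ and $F$ is finite, then $\deg W\geq|F|\,n!\,(20/k^2)^n$.
\end{enumerate}
\end{lemm}

\begin{proof}
1. Let $W_1,\dots,W_b$ be the distinct translates of $W$ by elements of $\Sigma$, so that $b=|\Sigma/F|$. For a cycle $Z$, let $\mu(Z)$ be the sum of its multiplicities at general points of $W_1,\dots,W_b$. We claim that every subvariety $Z\subset X$ of codimension $j\leq k$ satisfies
\[
\deg Z\geq\mu(Z)\deg W\prod_{l=j}^{k-1}(\theta_k-\theta_l).
\]
This is clear if $j=k$ or if $Z$ misses $\G$. Otherwise $Z\cap\G$ is not heavy, so some $g\in\Sigma(j)$ satisfies $\mult_{Z\cap\G}t_g^*\Delta\leq\theta_j$. The divisor $t_g^*\Delta$ has multiplicity at least $\theta_k$ along every $W_s$. Lemma \ref{cut} gives a cycle $Z'$ of the same degree as $Z$ with $\mu(Z')\geq(\theta_k-\theta_j)\mu(Z)$. The claim follows by descending induction on $j$.

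Take $Z=X$. Since $\prod_{l<k}(\theta_k-\theta_l)\geq k!\,(20/k)^k\geq1$, we obtain the first assertion.

2. Translating $W$ and $\Delta$, assume $0\in W$. Let $A$ be the abelian subvariety generated by $W$. Then $F\subset A$ and $W\neq A$. The proper closed set
\[
E=\{x\in\G:\ \mult_{x+\Sigma(k-1)}\Delta>\theta_{k-1}\}
\]
has $W$ as a component, since a component of smaller codimension would be heavy.

Let $m$ be sufficiently divisible. Let $\mathfrak a\subset\oo_A$ be generated by the restrictions to $A$ of all derivatives of order at most $m\theta_{k-1}$ of local equations of the divisors $m\,t_g^*\Delta$, $g\in\Sigma(k-1)$. Its zero set is $E\cap A$, and its order along $W$ is at least $m(\theta_k-\theta_{k-1})=20m/k$. So its log canonical threshold $\lambda$ at the generic point of $W$ is at most $k^2/(20m)$, and is computed by a divisor with centre $W$.

The sheaf of differential operators of bounded order from a line bundle on $\G$ to itself is an iterated extension of trivial bundles. Applying these operators to the sections defining $m\,t_g^*\Delta$ shows that $\mathfrak a\otimes\oo_A(m\Delta)$ is a quotient of an iterated extension of numerically trivial line bundles. Let $N$ be $\dim A+1$ times a very ample divisor on $A$. By Castelnuovo--Mumford regularity, $\mathfrak a\otimes\oo_A(m\Delta+N)$ is globally generated.

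Take the average of the divisors of sufficiently many general sections of this sheaf, and multiply it by $\lambda$. This gives $\Theta\equiv\lambda(m\Delta|_A+N)$ having $W$ as a log canonical centre. By (A) and (B),
\[
n!\,|F|\leq\Big(\frac{k^2}{20}\Big)^n\Big(\Delta+\frac Nm\Big)^n\cdot W .
\]
Now let $m\to\infty$.
\end{proof}

\begin{prop}\label{rel}
If $W$ is heavy, there are a connected subgroup $H\supset\Stab(W)^0$ of codimension $c\geq1$ and a dominated pair $(X',\Delta')$ on $\G/H$ with $\Delta'^{\,c}\geq|\Sigma/H|$.
\end{prop}

\begin{proof}
We use induction on $d$, and for fixed $d$ on $k=\codim W$. If $K=\Stab(W)^0\neq0$, then $W/K$ is heavy for the pair given by Lemma \ref{quot}, and the induction on $d$ applies.

Suppose $K=0$, so that the condition $H\supset K$ is empty. By (L) and Lemma \ref{limit}, we may replace $W$ and $\Delta$ by limits so that $W/\Stab(W)^0$ is complete. If the new stabilizer is infinite, we conclude as before. If a heavy subvariety of smaller codimension exists, we use the induction on $k$. So we may assume that $W$ is complete, has finite stabilizer, and is heavy of least codimension.

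If $d\leq k^2$, then $10\eta_d\leq20\eta_k$, and Proposition \ref{key} applies with $\alpha_j=10/j$. If $d>k^2$, then $n=d-k\geq k^2/2$, so $n!\,(20/k^2)^n\geq1$. The two parts of Lemma \ref{heavy} then give $\Delta^d\geq|\Sigma|$, and we take $H=0$.
\end{proof}

\subsection{End of the proof}

Let $\sigma$ be the section, and put $\Delta=\frac1T\,{\rm div}(\sigma)$ and $\Sigma=\Gamma(a_k)$. Inequality \eqref{sesh} for $Z=X$ and the hypothesis on $T$ give $D\varepsilon/T<1$. By \eqref{sesh} again, Proposition \ref{exc} applies to the set $\Gamma(S)$ and to $B=V\cap\G$, with all $s_j=D\varepsilon/T$. Since $\Gamma(S)+\Sigma(k)\subset\Gamma(S+a_1+\dots+a_k)$, it shows that $V\cap\G$ is heavy.

Let $W$ be a heavy subvariety of least codimension $j\leq k$. Proposition \ref{rel} and Lemma \ref{comp} give an obstruction $H\supset\Stab(W)^0$. This proves the first assertion.

For the second we count components as in \cite{NR}. If $H=0$, then $F=\Stab(W)$ is finite, so $|\Sigma/F|\geq|\Sigma|/\tau$. Lemma \ref{heavy} and $\deg_\LL\overline W\geq1$ give
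\[
|\Gamma(a_k)|\leq\tau\,(D/T)^j\deg_\LL X\leq\tau\,|\Gamma(S)|^{k/d}\deg_\LL X ,
\]
because $D/T\leq|\Gamma(S)|^{1/d}$. This contradicts the hypothesis.\qed

\section{Surfaces and optimality}\label{last}

\subsection{Theorem \ref{t2} for $d=2$}

Put $\Delta=\frac1T\,{\rm div}(\sigma)$, so that $\mult_{\Sigma(2)}\Delta\geq3/2$. For a curve $W\subset\G$ put $\mu_W=\mult_{W+\Sigma}\Delta$. By Lemma \ref{comp} it suffices to find a dominated pair with $\Delta'^{\,c}\geq|\Sigma/H|$.

Suppose first that $\mu_W\geq1$ for some $W$. Passing to limits, we may assume that $W/\Stab(W)^0$ is complete. If $H=\Stab(W)^0\neq0$, Lemma \ref{quot} gives $\deg\Delta'\geq|\Sigma/H|$. Otherwise $\G$ is an abelian surface and $W$ is ample, with finite stabilizer $F$. Then $W^2\geq|F|$, and $\Delta^2\geq|\Sigma/F|^2\,W^2\geq|\Sigma|$.

Suppose now that $\mu_W<1$ for all $W$. Lemma \ref{cut}, applied to a suitable $t_g^*\Delta$ with $g\in\Sigma$, gives
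\[
\deg W\geq\Big(\frac32-\mu_W\Big)\sum_{x\in\Sigma}\mult_xW .
\]
Fix a divisor $N$ on $X$ all of whose numerically trivial twists are base point free. For $m$ sufficiently divisible, let $\Theta$ be a general member of the subsystem of $|m\Delta+N|$ spanned by the divisors that contain some $m\,t_g^*\Delta$, $g\in\Sigma$. By Bertini's theorem, the coefficients $b_W$ of $\Theta/m$ along the curves of $\G$ satisfy $\mu_W\leq b_W\leq1$. Moreover $\sum_Wb_W\mult_xW\geq3/2$ for each $x\in\Sigma$.

For $b\in[0,1]$ one has $b(\frac32-b)\geq\min\{b,\frac12\}$. If numbers $b_j\in[0,1]$ have sum at least $\frac32$, then $\sum_j\min\{b_j,\frac12\}\geq1$. Therefore
\[
\Delta\cdot\Big(\Delta+\frac Nm\Big)\geq\sum_{x\in\Sigma}\sum_Wb_W\Big(\frac32-b_W\Big)\mult_xW\geq|\Sigma| .
\]
Letting $m\to\infty$ gives $\Delta^2\geq|\Sigma|$, so $H=0$ is an obstruction.\qed

\subsection{The lower bound}\label{opt}

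Take $\G=\G_a^d$ with its Serre compactification $X=(\mathbf P^1)^d$, and $\Sigma=\{0\}$. For a multiple $m$ of $d!$, put
\[
\LL=\oo\Big(m,\frac m2,\dots,\frac md\Big),\qquad D=1,\qquad\sigma=\prod_{i=1}^dx_i^{m/i},\qquad T=m+1 .
\]
The order of $\sigma$ at $0$ is $m\eta_d$.

Let $H$ be a subgroup of codimension $c\geq1$. Choose a set $J$ of $d-c$ coordinates onto which $H$ projects isomorphically. Let $\MM$ be the product of the pull-backs of $\oo(1)$ from the factors in $J$. Then
\[
\deg_\MM\overline H=(d-c)!,\qquad\LL^c\cdot\MM^{d-c}=(d-c)!\,c!\prod_{i\notin J}\frac mi\leq(d-c)!\,m^c .
\]
So \eqref{obs} fails for every $H$. Since $m\eta_d/T\to\eta_d$ as $m\to\infty$, this proves the second assertion of Theorem \ref{t2}.

In this example $(\deg_\LL X)^{1/d}=m<T$. The Seshadri constant at $0$ is $m/d$, and the closure of the last coordinate axis is Seshadri exceptional, of codimension $k=d-1$. Hence the factor $1+20\eta_k$ in Theorem \ref{t1} cannot be replaced by any number less than $\eta_{k+1}$.

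\end{document}
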